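\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}

\title{Essential minima of subvarieties\\[3pt]
\large Optimal constants and the relative Brunn--Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
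\maketitle

\begin{abstract}
We extend Zhang's inequality for the essential minimum from points to
subvarieties of every dimension, with optimal constants. For a nef adelic
line bundle on a $d$-dimensional variety $X$, the essential minimum of the
heights of $k$-dimensional subvarieties is at least
$\frac{d+1}{(k+1)(d+1-k)}$ times the height of $X$. When $X$ is smooth and
the bundle is ample, generic sequences attaining this bound equidistribute
at every place. We deduce the exact factor by which the height of $X$ can
drop when a nef bundle is added. We also determine the best constant in
Chen's relative Brunn--Minkowski inequality, exactly for two bundles on a
surface and asymptotically in $d$ for any fixed number of bundles.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a geometrically integral projective variety of dimension
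$d\ge1$ over a number field $K$. Let $\bar L$ be a nef adelic line bundle
on $X$ with $L$ big. For a subvariety $Y\subset X_{\bar K}$ of dimension
$k$ with $L^k\cdot Y>0$, we put
\[
 h_{\bar L}(Y)=\frac{\bar L^{k+1}\cdot Y}{(k+1)\,L^k\cdot Y}.
\]
For $0\le k\le d$ we define the essential minimum in dimension $k$ by
\[
 e_k(\bar L)=\sup_U\ \inf\{h_{\bar L}(Y):\ \dim Y=k,\ Y\text{ meets }U\},
\]
where $U$ runs over the dense open subsets of $X$. The condition
$L^k\cdot Y>0$ is automatic once $U$ is small enough.

\begin{maintheorem}\label{thm:minima}
For $0\le k\le d$,
\[
 \frac{d+1}{(k+1)(d+1-k)}\,h_{\bar L}(X)\ \le\ e_k(\bar L)\ \le\
 \frac{d+1}{k+1}\,h_{\bar L}(X).
\]
For every $d$ and $k$, each of the two inequalities is an equality for
some nef metric on $\CO_{\BP^d}(1)$ of positive height.
\end{maintheorem}

For $k=0$ we recover Zhang's inequalities
$h_{\bar L}(X)\le e_0(\bar L)\le(d+1)h_{\bar L}(X)$ \cite{Zh95a,Zh95b}.
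For $k>0$ the upper bound is the usual consequence of cutting $X$ by small
sections, and the point of the theorem is the lower bound. Restricting one
small section to $Y$, as Autissier does in \cite{Au06}, gives
$e_k(\bar L)\ge h_{\bar L}(X)/(k+1)$. For hypersurfaces this is the
coefficient $1/d$, whereas the optimal coefficient is $(d+1)/2d$.

For curves, the Hodge index theorem of Faltings and Hriljac is equivalent
to the superadditivity of $h_{\bar L}(X)$ in $\bar L$. Chen studied this
form of the theorem in \cite{Ch16}, and extended it to higher dimension as
a relative Brunn--Minkowski inequality in \cite{Ch}. Let $c_{d,N}$ be the
largest constant such that
\[
 h_{\bar L_1+\cdots+\bar L_N}(X)\ge c_{d,N}\sum_{i=1}^N h_{\bar L_i}(X)
\]
for all $X$ of dimension $d$ and all nef $\bar L_1,\ldots,\bar L_N$ with
big underlying bundles. Chen's coefficient depends on the volumes of the
$L_i$ and gives the uniform bound $c_{d,N}\ge1/(d+1)$. We put
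\[
 \kappa_d=\frac{d+1}{\lfloor (d+2)^2/4\rfloor}.
\]

\begin{maintheorem}\label{thm:bm}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\bar L,\bar M$ are nef and $L$ is big, then
$h_{\bar L+\bar M}(X)\ge\kappa_d\,h_{\bar L}(X)$. The constant $\kappa_d$
is optimal for every $d$.
\item We have $c_{2,2}=3/4$. For each fixed $N\ge2$,
\[
 \frac{N}{(N-1)(d+1)+N}\ \le\ c_{d,N}\ \le\
 \frac{N}{(N-1)d}\bigl(1+O_N(d^{-1/2})\bigr).
\]
\end{enumerate}
\end{maintheorem}

Thus $c_{d,2}\sim2/d$, and the bound $1/(d+1)$ is asymptotically optimal
only when the number of summands is unrestricted. Part (ii) falls short of
an exact formula. We do not determine $c_{d,N}$ for $d\ge3$, or for $d=2$
and $N\ge3$. In Section~\ref{ss:convex} we translate part (i) into a sharp
inequality for the ratio of the volume of a convex body to its surface
area.

The lower bound in Theorem~\ref{thm:minima} is also a threshold for
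equidistribution. For a place $v$ of $K$, let $\mu_{Y,v}$ be the
probability measure on $X_v^{\rm an}$ proportional to the restriction of
$c_1(\bar L)_v^{\dim Y}$ to the Galois orbit of $Y$. A sequence of
subvarieties is generic if each proper closed subset of $X$ contains only
finitely many of its terms.

\begin{maintheorem}\label{thm:equi}
Suppose that $X$ is smooth and $L$ is ample. Let $(Y_n)$ be a generic
sequence of $k$-dimensional subvarieties such that
\[
 h_{\bar L}(Y_n)\longrightarrow\frac{d+1}{(k+1)(d+1-k)}\,h_{\bar L}(X).
\]
Then $\mu_{Y_n,v}$ converges weakly to $\mu_{X,v}$ at every place $v$.
\end{maintheorem}

For $k=0$ this is Yuan's theorem \cite{Yu08}. For $h_{\bar L}(X)=0$ it is
the equidistribution of small subvarieties, due to Baker and Ih
\cite{BI04} and Autissier \cite{Au06} on abelian varieties, and to
Autissier and Yuan \cite[Proposition~5.1]{Au06},
\cite[Theorem~3.6]{Yu08} in greater generality. The last two results assume
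that the heights of subvarieties are bounded below by the height of $X$.
The example in Section~\ref{ss:toric} satisfies the hypothesis of
Theorem~\ref{thm:equi} and violates that assumption.

To prove Theorem~\ref{thm:minima} we cut both $X$ and $Y$ by $k$
hyperplanes. Then $Y$ becomes a set of points on a variety of dimension
$d-k$, which accounts for the factor $d+1-k$. For a fixed choice of
hyperplanes these points may lie in the exceptional set of Zhang's
inequality, however generic $Y$ is. We therefore use all the hyperplanes
at once, and apply Yuan's arithmetic Siu inequality on the incidence
variety. Its parameter space carries a polarization of height zero, as in
Moriwaki's theory of heights over finitely generated fields \cite{Mo00}.
The comparison of heights on $X$ and on the incidence variety is the
computation which underlies the height of a Chow form \cite{Ph91,BGS94}.

\paragraph*{Conventions.}
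Line bundles are rational and are written additively. An adelic line bundle
is nef if its metric is a uniform limit of metrics induced by nef Hermitian
models, as in \cite{YZ17}. It is integrable if it is a difference of nef
ones. We divide arithmetic intersection numbers by $[K:\BQ]$, so that they
are unchanged by a finite extension of $K$, and we put
$n_v=[K_v:\BQ_v]/[K:\BQ]$. For $c\in\BR$, the bundle $\bar L(c)$ is
obtained by multiplying the archimedean norms of $\bar L$ by $e^{-c}$. This
adds $c$ to all heights. A nonzero section is small if its norm is at most
one everywhere at every place. For two adelic metrics on the same bundle we
write
\[
 \dist(\bar A,\bar A')=\sum_v n_v\sup_{X_v^{\rm an}}
 \bigl|\log(\|\cdot\|_v/\|\cdot\|'_v)\bigr| .
\]
Finally, $\bar\CO(1)$ on $\BP^n$ carries the Weil metric defined by
$\max_j|x_j|_v$. It is nef, and $\bar\CO(1)^{n+1}=0$.

\section{Heights of generic subvarieties}\label{sec:generic}

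We first prove a form of Siu's inequality for generic subvarieties. In
Section~\ref{ss:consequences} we deduce the inequalities of
Theorem~\ref{thm:minima}, and Theorem~\ref{thm:equi}. The cases of equality
are given in Section~\ref{ss:toric}.

\subsection{Weil metrics and universal hyperplanes}\label{ss:weil}

Let $W$ be a projective variety of dimension $w$ over a number field. Let
$\bar Q=\bar Q_1\cdots\bar Q_w$ be a product of nef bundles, and let $s$ be
a nonzero section of an integrable bundle $\bar M$ on $W$. The induction
formula \cite{CT09} reads
\begin{equation}\label{eq:induction}
 \bar M\cdot\bar Q\cdot W=\bar Q\cdot\dv(s)
 -\sum_v n_v\int_{W_v^{\rm an}}\log\|s\|_v\,
 c_1(\bar Q_1)\cdots c_1(\bar Q_w).
\end{equation}
Intersection numbers of nef bundles are nonnegative. Hence
\begin{equation}\label{eq:effective}
 \bar M\cdot\bar Q\cdot W\ge\bar Q\cdot\dv(s)\ge0
 \qquad\text{if $s$ is small.}
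\end{equation}
For two integrable metrics on one bundle, the same formula gives
\begin{equation}\label{eq:distance}
 |(\bar A-\bar A')\cdot\bar Q\cdot W|\le\dist(\bar A,\bar A')\,(Q\cdot W).
\end{equation}
By the projection formula, an intersection number vanishes if it contains
$n+1$ factors equal to the pullback of $\bar\CO(1)$ by one morphism to
$\BP^n$.

Our source of small sections is the following theorem of Yuan. It is
\cite[Theorem~2.2]{Yu08} combined with Minkowski's theorem. The statement
for nef adelic bundles follows from the one for ample models by
approximation.

\begin{thm}[Yuan]\label{thm:yuan}
Let $\bar L,\bar M$ be nef on $W$ with $L-M$ ample. If
\[
 c<\frac{\bar L^{w+1}-(w+1)\bar L^w\cdot\bar M}{(w+1)(L-M)^w},
\]
then a positive multiple of $(\bar L-\bar M)(-c)$ has a small section.
\end{thm}

The next lemma is a known consequence of arithmetic ampleness; compare
\cite{Sz23}. We include a proof since we need to control the number of
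sections.

\begin{lem}\label{lem:weil}
Suppose that $X$ is smooth, and let $\bar A$ be nef with $A$ ample. For
every $\delta>0$ there are $m\ge1$ and a morphism $\phi:X\to\BP^n$ with
$\phi^*\CO(1)=mA$ such that
\[
 \dist\bigl(\tfrac1m\phi^*\bar\CO(1),\bar A\bigr)\le\delta,
 \qquad \log(n+1)\le m\delta .
\]
\end{lem}

\begin{proof}
We may replace the metric on $A$ by a nearby one. Start with a nef
Hermitian model. After a vertical blowup, the underlying scheme
$\mathcal X$ also carries a relatively ample extension of $A$. We give that
extension a smooth metric of positive curvature, scaled so as to be
arithmetically ample, and add a small proportion of it to the nef model in
a convex combination. We may thus assume that $\bar A$ comes from a
relatively ample $\overline{\mathcal A}$ with smooth positive curvature,
for which every horizontal subvariety has positive height.

Let $m$ be large and divisible, and let $\rho$ be the rank of
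$\Gamma=H^0(\mathcal X,m\mathcal A)$ over $\BZ$. Then $\Gamma$ generates
$m\mathcal A$. By \cite[Theorem~4.2]{Zh95a} it has a $\BZ$-basis
$b_1,\ldots,b_\rho$ of sections of sup norm at most one. Let
$t_1,\ldots,t_\rho$ be an $L^2$-orthonormal basis of $\Gamma\otimes\BR$ for
a fixed conjugation-invariant volume form on $\mathcal X(\BC)$. By Tian's
theorem \cite{Ti90} we have $1\le\sum_j\|t_j\|^2\le Cm^d$ on
$\mathcal X(\BC)$, with $C$ independent of $m$. Rounding the coordinates of
$\rho^2t_j$ in the basis $(b_i)$ gives $s_j\in\Gamma$ with
$\|s_j-\rho^2t_j\|_{\sup}\le\rho$. At every complex point,
\[
 1\le\rho^{3/2}-\rho\le\max_{i,j}\{\|b_i\|,\|s_j\|\}
 \le\rho^2(Cm^d)^{1/2}+\rho .
\]
We define $\phi$ by the $2\rho$ sections $b_i,s_j$. They generate
$m\mathcal A$, so $\phi^*\bar\CO(1)$ and $m\bar A$ agree at the finite
places. Since $\rho=O(m^d)$, both $\dist(\phi^*\bar\CO(1),m\bar A)$ and
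$\log(n+1)$ are $O(\log m)$.
\end{proof}

Let $\phi=(x_0:\cdots:x_n):W\to\BP^n$ be a morphism, and put
$\bar H=\phi^*\bar\CO(1)$. On a second copy of $\BP^n$, with coordinates
$u_j$, we denote $\bar\CO(1)$ by $\bar B$. The section
$\sigma=\sum_ju_jx_j$ of $H+B$ cuts out a $\BP^{n-1}$-bundle
$I\subset W\times\BP^n$ over $W$.

\begin{lem}\label{lem:incidence}
For every product $\bar Q$ of $w$ nef bundles on $W$,
\[
 \bar Q\cdot\bar H\cdot W\ \le\ \bar Q\cdot\bar B^n\cdot I\ \le\
 \bar Q\cdot\bar H(\log(n+1))\cdot W .
\]
\end{lem}

\begin{proof}
The projection formula gives
$(\bar H+\bar B)\cdot\bar Q\cdot\bar B^n\cdot(W\times\BP^n)
=\bar Q\cdot\bar H\cdot W$. By \eqref{eq:induction}, the difference
$\bar Q\cdot\bar B^n\cdot I-\bar Q\cdot\bar H\cdot W$ is therefore the
weighted sum of the local integrals of $\log\|\sigma\|_v$.

By continuity we may assume that the factors of $\bar Q$ come from a model
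$\mathcal W$ over which $\phi$ extends. The divisor of $\sigma$ in
$\mathcal W\times\BP^n$ is a projective bundle over $\mathcal W$, so it has
no vertical component. The finite places then contribute zero. At an
archimedean place, $c_1(\bar B)^n$ is the Haar probability measure on the
torus $|u_0|=\cdots=|u_n|$. The integral of $\log\|\sigma\|$ over this
torus is
\[
 \int_{|u_j|=1}\log\Bigl|\sum_ju_jx_j\Bigr|\,du-\log\max_j|x_j| .
\]
It is nonnegative by Jensen's formula in the variable with the largest
coefficient, and it is at most $\log(n+1)$. We integrate over $W$ against a
positive measure of mass $Q\cdot W$ and sum over the archimedean places.
\end{proof}

\subsection{Siu's inequality on the universal linear section}\label{ss:siu}

Suppose that $X$ is smooth. Let $\bar A,\bar L,\bar M$ be nef, with $A$ and
$L-M$ ample. Fix $0\le k\le d$ and put $r=d-k$.

\begin{prop}\label{prop:generic-siu}
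Let
\[
 \eta=\frac{\bigl(\bar L^{r+1}-(r+1)\bar L^r\cdot\bar M\bigr)\cdot\bar A^k}
           {(r+1)\,(L-M)^r\cdot A^k}.
\]
For every $\epsilon>0$ there is a dense open $U\subset X$ such that every
$k$-dimensional subvariety $Y$ meeting $U$ satisfies
\[
 (\bar L-\bar M)\cdot\bar A^k\cdot Y\ge(\eta-\epsilon)\,(A^k\cdot Y).
\]
\end{prop}

\begin{proof}
For $k=0$ this follows from Theorem~\ref{thm:yuan} and
\eqref{eq:effective}, so we assume $k\ge1$.

\smallskip\noindent\emph{Step 1. The incidence variety.}
Fix $\delta>0$ and choose $m$ and $\phi:X\to\BP^n$ for $\bar A$ by
Lemma~\ref{lem:weil}. Let $I\subset X\times(\BP^n)^k$ be the locus where
$\phi(x)$ lies on each of the $k$ hyperplanes. It is a fiber product of $k$
projective bundles over $X$. For a subvariety $W$ of dimension $w$, its
inverse image $I_W$ is thus integral of dimension $w-k+e$, where $e=kn$.
Let $\bar B_i$ be the pullback of $\bar\CO(1)$ from the $i$th factor, and
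put
\[
 \bar B=\bar B_1+\cdots+\bar B_k,\qquad
 \bar\Pi=\bar B_1^n\cdots\bar B_k^n .
\]
Since $\bar B_i^{n+1}$ vanishes in every intersection number, so do
$\bar B^{e+1}$ and $\bar B\cdot\bar\Pi$. For the same reason we may replace
$\bar B^e$ by $(e!/n!^k)\,\bar\Pi$.

Let $w\ge k$, and let $\bar Q$ be a product of $w-k+1$ nef bundles on $X$.
We apply Lemma~\ref{lem:incidence} to the $k$ projective bundles in turn.
With $\bar H=\phi^*\bar\CO(1)$ this gives
\[
 \bar Q\cdot\bar H^k\cdot W\le\bar Q\cdot\bar\Pi\cdot I_W
 \le\bar Q\cdot\bar H^k\cdot W+k\log(n+1)\,(Q\cdot H^{k-1}\cdot W).
\]
Using \eqref{eq:distance} on each of the $k$ factors $\bar H/m$, we obtain
\begin{equation}\label{eq:comparison}
 \bigl|m^{-k}\,\bar Q\cdot\bar\Pi\cdot I_W-\bar Q\cdot\bar A^k\cdot W\bigr|
 \le2k\delta\,(Q\cdot A^{k-1}\cdot W).
\end{equation}
For the geometric intersection numbers, $\Pi\cdot I_W$ pushes forward to
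$m^kA^k\cdot W$.

\smallskip\noindent\emph{Step 2. A small section on $I$.}
We apply Theorem~\ref{thm:yuan} on $I$, which has dimension $r+e$, to
$\bar L+t\bar B$ and $\bar M$ for a positive integer $t$. The bundle
$L-M+tB$ is ample. The numerator and the denominator in that theorem are
polynomials in $t$ of degree at most $e$. Their coefficients of $t^e$ are
\[
 \binom{r+e+1}{e}\bigl(\bar L^{r+1}-(r+1)\bar L^r\cdot\bar M\bigr)\cdot\bar B^e
 \quad\text{and}\quad
 \binom{r+e+1}{e}(r+1)\,(L-M)^r\cdot B^e,
\]
because $(r+e+1)\binom{r+e}{e}=(r+1)\binom{r+e+1}{e}$. As $t\to\infty$
their quotient tends to
\[
 \eta'=\frac{\bigl(\bar L^{r+1}-(r+1)\bar L^r\cdot\bar M\bigr)\cdot\bar\Pi\cdot I}
            {(r+1)\,m^k\,(L-M)^r\cdot A^k}.
\]
By \eqref{eq:comparison} with $W=X$ we have $\eta'\ge\eta-C_1\delta$, where
$C_1$ depends only on $A,L,M$. Put $c=\eta-(C_1+1)\delta$. For $t$ large,
some positive multiple of $(\bar L-\bar M+t\bar B)(-c)$ has a small section
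$s$ on $I$. Let $U$ be the image of $\{s\ne0\}$ in $X$. It is open and
dense since $I\to X$ is flat.

\smallskip\noindent\emph{Step 3. Restriction to $I_Y$.}
If $Y$ meets $U$, then $s$ does not vanish identically on the integral
variety $I_Y$, which has dimension $e$. By \eqref{eq:effective} and the
vanishing of $\bar B\cdot\bar\Pi$,
\[
 (\bar L-\bar M)\cdot\bar\Pi\cdot I_Y\ge c\,(\Pi\cdot I_Y)
 =c\,m^k\,(A^k\cdot Y).
\]
The parameter $t$ has disappeared from this inequality. Choose $C_2$ with
$C_2A-L-M$ ample. Applying \eqref{eq:comparison} with $W=Y$, first to
$\bar Q=\bar L$ and then to $\bar Q=\bar M$, we find
\[
 (\bar L-\bar M)\cdot\bar A^k\cdot Y\ge(c-2kC_2\delta)\,(A^k\cdot Y).
\]
The constants $C_1,C_2$ do not depend on $\delta$ or on $Y$. It remains to
take $\delta$ small.
\end{proof}

\subsection{Essential minima and equidistribution}\label{ss:consequences}

The heights and the numbers $e_k(\bar L)$ are unchanged by pullback to a
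resolution, so we may assume that $X$ is smooth. Let $\bar L$ be nef with
$L$ big, and fix a nef $\bar A$ with $A$ ample. For suitable $C,C'>0$, a
multiple of $(C\bar L-\bar A)(C')$ has a small section. Let $U_0$ be the
complement of its divisor, and put $\bar L_\tau=\bar L+\tau\bar A$ for
rational $\tau>0$. If $Y$ meets $U_0$, we may use \eqref{eq:effective} and
its geometric counterpart to replace the factors $\bar L_\tau$, one at a
time, by $((1+C\tau)\bar L)(C'\tau)$. This gives
\[
 L^k\cdot Y\le L_\tau^k\cdot Y\le(1+C\tau)^k(L^k\cdot Y),
\]
so that $L^k\cdot Y>0$, and
\begin{equation}\label{eq:perturbation}
 h_{\bar L_\tau}(Y)\le(1+C\tau)^k\bigl((1+C\tau)h_{\bar L}(Y)+C'\tau\bigr).
\end{equation}

\begin{lem}\label{lem:upper}
Let $r=d-k$, and let $\bar M_1,\ldots,\bar M_r$ be nef. Then
\[
 (k+1)\,e_k(\bar L)\,(L^k\cdot M_1\cdots M_r)
 \le\bar L^{k+1}\cdot\bar M_1\cdots\bar M_r .
\]
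\end{lem}

\begin{proof}
By continuity we may assume that the $M_i$ are ample. Fix $\delta>0$ and a
dense open $U\subset U_0$. Choose $m_i$ and $\phi_i:X\to\BP^{n_i}$ for
$\bar M_i$ by Lemma~\ref{lem:weil}. A linear form whose coefficients are
roots of unity is a small section of
$\bar H_i=(\phi_i^*\bar\CO(1))(\log(n_i+1))$, over a finite extension of
$K$. Such forms are Zariski dense in a base point free linear system. We
can therefore choose them successively so that their divisors intersect
properly, both on $X$ and on $X\setminus U$. The intersection is an
effective $k$-cycle $Z$, all of whose components meet $U$. By
\eqref{eq:effective} and \eqref{eq:distance},
\[
 \bar L^{k+1}\cdot Z\le\bar L^{k+1}\cdot\bar H_1\cdots\bar H_r
 \le m_1\cdots m_r\bigl(\bar L^{k+1}\cdot\bar M_1\cdots\bar M_r+O(\delta)\bigr),
\]
while $L^k\cdot Z=m_1\cdots m_r\,(L^k\cdot M_1\cdots M_r)$. Some component
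$Y$ of $Z$ has $(k+1)h_{\bar L}(Y)\le(\bar L^{k+1}\cdot Z)/(L^k\cdot Z)$.
We let $\delta\to0$ and take the supremum over $U$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:minima}]
The upper bound is Lemma~\ref{lem:upper} with all $\bar M_i=\bar L$. If $L$
is ample, Proposition~\ref{prop:generic-siu} with $\bar A=\bar L$ and
$\bar M=0$ gives
\[
 (k+1)\,e_k(\bar L)\ge\frac{\bar L^{d+1}}{(d+1-k)L^d},
\]
which is the lower bound. If $L$ is only big, we apply this to
$\bar L_\tau$, use \eqref{eq:perturbation}, and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
We use the variational principle of Szpiro, Ullmo and Zhang in the form
given by Yuan \cite[\S3]{Yu08}. Let $f$ be a model function on
$X_v^{\rm an}$, or a smooth function if $v$ is archimedean. These functions
are dense in the continuous ones. Let $\bar\CO(f)$ be the trivial bundle
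with $\|1\|_v=e^{-f}$ and with the trivial metric at the other places.
Write $\bar\CO(f)=\bar M_1-\bar M_2$ with $\bar M_1,\bar M_2$ nef.

For rational $\tau>0$ we apply Proposition~\ref{prop:generic-siu} with
$\bar A=\bar L$ to the pair $\bar L+\tau\bar M_1$, $\tau\bar M_2$. The
difference of the underlying bundles is $L$. Expanding in $\tau$ gives
\[
 \eta=\frac{\bar L^{d+1}}{(d+1-k)L^d}+\tau n_v\int f\,d\mu_{X,v}+O(\tau^2).
\]
Since $(Y_n)$ is generic, the proposition shows that
\[
 \liminf_{n\to\infty}\Bigl((k+1)h_{\bar L}(Y_n)
       +\tau n_v\int f\,d\mu_{Y_n,v}\Bigr)\ge\eta .
\]
By hypothesis the terms of order zero in $\tau$ cancel. Dividing by $\tau$
and letting $\tau\to0$, we obtain
$\liminf_n\int f\,d\mu_{Y_n,v}\ge\int f\,d\mu_{X,v}$. The same inequality
for $-f$ completes the proof.
\end{proof}

\section{The relative Brunn--Minkowski inequality}\label{sec:bm}

We deduce the lower bounds in Theorem~\ref{thm:bm} from
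Theorem~\ref{thm:minima}. We then give the toric examples which prove the
assertions of optimality in both theorems.

\subsection{The lower bounds}\label{ss:lower}

Combining Theorem~\ref{thm:minima} with Lemma~\ref{lem:upper}, we obtain
the following inequality.

\begin{cor}\label{cor:bezout}
Let $\bar L,\bar M_1,\ldots,\bar M_r$ be nef with $L$ big and $0\le r\le d$.
Then
\[
 \bar L^{d+1-r}\cdot\bar M_1\cdots\bar M_r\ge
 \frac{d+1}{r+1}\,h_{\bar L}(X)\,(L^{d-r}\cdot M_1\cdots M_r).
\]
\end{cor}

This is an arithmetic counterpart of the reverse Khovanskii--Teissier
inequalities and of the B\'ezout inequalities for mixed volumes; see
\cite{Xi19,JL23}.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:bm}]
For (i), we discard the nonnegative term $\bar M^{d+1}$ in the binomial
expansion and apply Corollary~\ref{cor:bezout} to the others:
\begin{align*}
 (\bar L+\bar M)^{d+1}
 &\ge\sum_{k=0}^d\binom{d+1}{k+1}\bar L^{k+1}\cdot\bar M^{d-k}\\
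 &\ge(d+1)h_{\bar L}(X)\sum_{k=0}^d
    \frac{d+1}{(k+1)(d+1-k)}\binom dk L^k\cdot M^{d-k}.
\end{align*}
The maximum of $(k+1)(d+1-k)$ is $\lfloor(d+2)^2/4\rfloor$. The last sum is
therefore at least $\kappa_d(L+M)^d$.

For (ii), put $n=d+1$, $\bar L=\sum_i\bar L_i$ and
$a_i=\bar L_i^{\,n}/L_i^d$. For a multi-index $\beta$ with $|\beta|=n$,
write $\bar L^\beta=\prod_i\bar L_i^{\beta_i}$, and let $\mathbf e_i$ be
the $i$th unit vector. When $\beta_i\ge1$, Corollary~\ref{cor:bezout} for
$\bar L_i$ gives
\[
 \beta_i(n+1-\beta_i)\,\bar L^\beta\ge a_i\,\beta_i\,L^{\beta-\mathbf e_i}.
\]
By Cauchy--Schwarz, $\sum_i\beta_i(n+1-\beta_i)\le n(n+1-n/N)$. We sum over
$i$, multiply by the multinomial coefficient $\binom n\beta$, and sum over
$\beta$. Since $\sum_\beta\binom n\beta\beta_iL^{\beta-\mathbf e_i}=nL^d$,
we obtain
\[
 (n+1-n/N)\,\bar L^n\ge(a_1+\cdots+a_N)\,L^d .
\]
This is the stated lower bound for $c_{d,N}$.

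Finally let $d=N=2$, with $X$ smooth. Write $\bar L,\bar M$ for the two
bundles, and put
\[
 h_j=\bar L^j\cdot\bar M^{3-j},\qquad v_j=L^j\cdot M^{2-j},\qquad
 a=h_3/v_2,\qquad b=h_0/v_0 .
\]
The bundle $\bar D=v_1\bar L-v_2\bar M$ satisfies $D\cdot L=0$. The Hodge
index theorem of Yuan and Zhang \cite{YZ17} then gives
$\bar D^2\cdot\bar L\le0$, that is,
$2v_1v_2h_2\ge v_1^2h_3+v_2^2h_1$. Corollary~\ref{cor:bezout} for $\bar M$
gives $h_1\ge bv_1/2$. Hence $h_2\ge av_1/2+bv_2/4$, and by symmetry
$h_1\ge bv_1/2+av_0/4$. It follows that
\[
 h_3+3h_2+3h_1+h_0\ge
 a\bigl(v_2+\tfrac32v_1+\tfrac34v_0\bigr)+b\bigl(v_0+\tfrac32v_1+\tfrac34v_2\bigr)
 \ge\tfrac34(a+b)(L+M)^2 .
\]
Thus $c_{2,2}\ge3/4$.
\end{proof}

\subsection{Toric examples}\label{ss:toric}

Let $\Delta\subset\BR^d$ be a rational polytope, and let $G\ge0$ be a
rational piecewise affine concave function on $\Delta$. On a toric variety
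over $\BQ$ whose fan refines the normal fan of $\Delta$, this polytope
defines a line bundle $L$. We metrize it by $\max_pe^{G(p)}|\chi^p|$ at
infinity and by $\max_p|\chi^p|_v$ at the finite places. Here $p$ runs over
the projections of the vertices of the region under the graph of $G$. The
resulting $\bar L$ is semipositive and a multiple of it is generated by
small sections, so it is nef. By \cite[Theorem~5.2.5]{BPS14}, if $\Delta$
has dimension $d$ then
\begin{equation}\label{eq:toric}
 h_{\bar L}(X)=\frac1{|\Delta|}\int_\Delta G .
\end{equation}
Adding two such bundles corresponds to taking the Minkowski sum of the
regions under the two graphs. In this subsection all coordinates on
$\BR^d$ are nonnegative, and $|y|$ denotes the sum of the coordinates of
$y$.

\begin{proof}[Equality in Theorem~\ref{thm:minima}]
For rational $w_0,\ldots,w_d\ge0$, metrize $\CO_{\BP^d}(1)$ by
$\max_je^{w_j}|x_j|$ at infinity and by the Weil metric elsewhere. Then $G$
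is affine on the standard simplex, and \eqref{eq:toric} gives
$\bar L^{d+1}=\sum_jw_j$.

Take $w_0=\cdots=w_{d-k}=1$ and the other $k$ weights equal to zero. For
roots of unity $\zeta_1,\ldots,\zeta_{d-k}$, let $Y_\zeta\simeq\BP^k$ be
defined by $x_j=\zeta_jx_0$ for $1\le j\le d-k$. The union of the $Y_\zeta$
is Zariski dense. The metric on $Y_\zeta$ has weights $(1,0,\ldots,0)$, so
\[
 h_{\bar L}(Y_\zeta)=\frac1{k+1}
 =\frac{d+1}{(k+1)(d+1-k)}\,h_{\bar L}(\BP^d).
\]
Thus the lower bound is attained.

Now take the weights $(1,0,\ldots,0)$ on $\BP^d$. Then $x_0$ is a small
section of $\bar L(-1)$. By \eqref{eq:effective}, every $Y$ not contained
in $\{x_0=0\}$ has $\bar L^{k+1}\cdot Y\ge L^k\cdot Y$. Hence
$e_k(\bar L)\ge1/(k+1)$, and the upper bound is attained since
$h_{\bar L}(\BP^d)=1/(d+1)$.
\end{proof}

\begin{proof}[Optimality in Theorem~\ref{thm:bm}]
For (i), write $\BR^d=\BR^p\times\BR^q$ and let $\epsilon>0$ be rational.
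We define $\bar L$ by
\[
 \Delta=\{(x,y):\epsilon^{-1}|x|+|y|\le1\},\qquad G=1-|y|,
\]
and $\bar M$ by the polytope $\{|x|+\epsilon^{-1}|y|\le1\}$ with the zero
function. The function $G$ equals one at $p+1$ vertices of the simplex
$\Delta$ and zero at the others. Thus $h_{\bar L}(X)=(p+1)/(d+1)$ and
$h_{\bar M}(X)=0$. As $\epsilon\to0$, the region associated with
$\bar L+\bar M$ tends to the region under $1-|y|$ on the product of the two
standard simplices. Hence
\[
 \frac{h_{\bar L+\bar M}(X)}{h_{\bar L}(X)}\longrightarrow
 \frac{d+1}{(p+1)(q+1)} .
\]
For $p=\lfloor d/2\rfloor$ the limit is $\kappa_d$. Since $M$ is big, this
also gives $c_{2,2}\le\kappa_2=3/4$.

For the upper bound in (ii), write $d=Nq+m$ with $q\ge1$, and use
coordinates $y_1,\ldots,y_N\in\BR^q$ and $z\in\BR^m$. We define $\bar L_i$
by
\[
 \Delta_i=\Bigl\{|y_i|+|z|+\epsilon^{-1}\sum_{j\ne i}|y_j|\le1\Bigr\},
 \qquad G_i=1-|y_i|-|z| .
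\]
As before, $h_{\bar L_i}(X)=((N-1)q+1)/(d+1)$. Let $t$ be the vertical
coordinate. As $\epsilon\to0$, the region under $G_i$ tends to the simplex
$\{|y_i|+|z|+t\le1,\ y_j=0\text{ for }j\ne i\}$. Put $\xi_i=1-|y_i|$ and
$S=\sum_i\xi_i$. The Minkowski sum of the $N$ limiting simplices is
\[
 \{\,\xi_1,\ldots,\xi_N\ge0,\ \ |z|+t\le S\,\}.
\]
Let $\BE$ denote the mean when the $y_i$ are independent and uniformly
distributed in the standard $q$-simplex. Integrating first in $z$ and $t$,
we find
\[
 h_{\bar L_1+\cdots+\bar L_N}(X)\longrightarrow
 \frac{\BE(S^{m+1})}{(m+1)\,\BE(S^m)} .
\]
We have $\BE(\xi_i^a)=a!\,q!/(q+a)!$. For a monomial $\xi^\alpha$ of degree
$m$ it follows that
\[
 \BE(S\,\xi^\alpha)=\sum_{i=1}^N\frac{\alpha_i+1}{q+\alpha_i+1}\,\BE(\xi^\alpha)
 \le\frac{m+N}{q}\,\BE(\xi^\alpha).
\]
Thus $\BE(S^{m+1})\le(m+N)\BE(S^m)/q$. Dividing by
$\sum_ih_{\bar L_i}(X)\ge N(N-1)q/(d+1)$ and using $Nq=d-m$, we obtain
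\[
 c_{d,N}\le\frac{m+N}{m+1}\cdot\frac{N(d+1)}{(N-1)(d-m)^2}.
\]
For $d$ large we choose $m\equiv d\pmod N$ with $\sqrt d\le m<\sqrt d+N$.
This gives the asserted upper bound.
\end{proof}

\subsection{Convex bodies}\label{ss:convex}

Dembo, Cover and Thomas asked whether the ratio of volume to surface area
is superadditive under Minkowski addition \cite{DCT91}. Fradelizi,
Giannopoulos and Meyer showed that this fails in dimension at least three
\cite{FGM03}, and the ratio need not even increase \cite{AFO14}.
Theorem~\ref{thm:bm} gives the exact amount by which it can decrease. We
write $|A|$ and $|\partial A|$ for the volume and the surface area of a
convex body $A$.

\begin{cor}\label{cor:convex}
For convex bodies $A,B\subset\BR^{d+1}$,
\[
 \frac{|A+B|}{|\partial(A+B)|}\ge\kappa_d\,\frac{|A|}{|\partial A|},
\]
and the constant $\kappa_d$ is optimal.
\end{cor}

\begin{proof}
Let $\pi$ be the orthogonal projection onto a hyperplane, which we identify
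with $\BR^d$. Suppose first that $A$ and $B$ are rational polytopes in
these coordinates. The length $G_A(p)$ of the chord of $A$ above
$p\in\pi A$ is a concave function, and
$G_{A+B}(p+p')\ge G_A(p)+G_B(p')$. Applying Theorem~\ref{thm:bm}(i) and
\eqref{eq:toric} to $G_A$ and $G_B$ gives
\[
 |A+B|\,|\pi A|\ge\kappa_d\,|A|\,|\pi(A+B)| .
\]
By continuity this holds for all convex bodies. We average over $\pi$ and
use Cauchy's formula for the surface area.

If the vertical coordinate is multiplied by $\lambda\to0$, the volume of a
body $A$ is multiplied by $\lambda$ and its surface area tends to
$2|\pi A|$. Optimality therefore follows from the example for
Theorem~\ref{thm:bm}(i), after an arbitrarily small thickening of the
region associated with $\bar M$.
\end{proof}

\end{document}
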